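\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Thomassen's conjecture on partitions with prescribed vertices is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K\"uhn and Osthus showed in 2003 that every graph of sufficiently high connectivity can be partitioned into two $\ell$-connected parts $S$ and $T$ such that each vertex of $S$ has $\ell$ neighbours in $T$. Thomassen conjectured that one can moreover prescribe $\ell$ vertices of $S$, which would imply Lov\'asz's path removal conjecture. Using trees without vertices of degree 2, we disprove Thomassen's conjecture for every $\ell\geq 3$. It fails even if a single vertex is prescribed and the parts are only required to have minimum degree at least $\ell$. Moreover, we prove that the minimum degree needed to guarantee this weaker conclusion in graphs on $n$ vertices is $\Theta(\log n/\log\log n)$.
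\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. We write $N(v)$ for the set of neighbours of a vertex $v$, and logarithms are natural unless a base is given. A \emph{partition} of a graph $G$ is a pair $(S,T)$ of disjoint non-empty sets with union $V(G)$. Thomassen~\cite{Thomassen} and Hajnal~\cite{Hajnal} proved in 1983 that every graph of sufficiently high connectivity has a partition for which $G[S]$ and $G[T]$ are $\ell$-connected, and that the same holds for minimum degree. The optimal bound for minimum degree was found by Stiebitz~\cite{Stiebitz} in 1996. These results do not control the edges between the two parts. K\"uhn and Osthus~\cite{KO} showed in 2003 that connectivity $O(\ell^2)$ yields a partition into $\ell$-connected parts in which each vertex of $S$ has at least $\ell$ neighbours in $T$. Zhou, Yan, and Gao~\cite{ZYG} recently lowered the required connectivity to $641\ell$. The theorem of K\"uhn and Osthus is the version without prescribed vertices of the following conjecture of Thomassen, see~\cite{KO} and~\cite{KLRW}.

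\begin{conjecture}[Thomassen]\label{conj}
For every natural number $\ell$ there exists a natural number $k$ with the following property. If $G$ is $k$-connected and $X$ is a set of $\ell$ vertices of $G$, then $G$ has a partition $(S,T)$ such that $X\subseteq S$, both $G[S]$ and $G[T]$ are $\ell$-connected, and each vertex of $S$ has at least $\ell$ neighbours in $T$.
\end{conjecture}

Much of the interest in Conjecture~\ref{conj} comes from non-separating paths. Lov\'asz~\cite{Lovasz} conjectured in 1975 that any two vertices of a sufficiently highly connected graph $G$ are joined by a path $P$ for which $G-V(P)$ is $\ell$-connected. The case $\ell=1$ follows from a theorem of Tutte~\cite{Tutte}, and the case $\ell=2$ was proved by Kriesell~\cite{Kriesell} and by Chen, Gould, and Yu~\cite{CGY}. Kawarabayashi, Lee, Reed, and Wollan~\cite{KLRW} proved the variant in which only the edges of an induced path are deleted. Conjecture~\ref{conj} would imply Lov\'asz's conjecture for every $\ell$: put the two vertices into $X$ and join them by a path $P$ in $G[S]$. Then $G-V(P)$ arises from $G[T]$ by adding vertices with at least $\ell$ neighbours in $T$.

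Here we show that Conjecture~\ref{conj} is false, and that not even one vertex can be prescribed in the theorem of K\"uhn and Osthus.

\begin{theorem}\label{thm:main}
For all natural numbers $k\geq 3$ and $n\geq k^{4k}$, there exist a $k$-connected bipartite graph $G$ on $n$ vertices and a vertex $x$ of $G$ with the following property. If $x\in S\subseteq V(G)$ and $G[S]$ has minimum degree at least 3, then $N(v)\subseteq S$ for some vertex $v$ of $G$.
\end{theorem}

To see that this refutes Conjecture~\ref{conj} for every $\ell\geq 3$, choose any set $X$ containing $x$ and suppose that $(S,T)$ is a partition as in the conjecture. Let $v$ be the vertex given by Theorem~\ref{thm:main}. If $v\in S$, then $v$ has no neighbour in $T$, and if $v\in T$, then $v$ is isolated in $G[T]$. Both are impossible.

One might hope to save the conjecture by asking less of $G[T]$. Our second construction shows that it remains false if nothing at all is required of $G[T]$. In this construction the part containing $x$ may even have vertices of degree 2. We say that a graph $H$ has \emph{$t$ consecutive vertices of degree 2} if it contains a path on $t$ vertices all of which have degree 2 in $H$.

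\begin{theorem}\label{thm:onesided}
For all natural numbers $k\geq 3$ and $t\geq 1$, there exist a $k$-connected bipartite graph $G$ and a vertex $x$ of $G$ with the following property. Let $H$ be a subgraph of $G$ which contains $x$, has minimum degree at least 2, and has no $t$ consecutive vertices of degree 2. Then some vertex of $H$ has no neighbour in $G-V(H)$.
\end{theorem}

The condition on consecutive vertices of degree 2 cannot be omitted, since a shortest cycle through $x$ is induced and so each of its vertices has a neighbour outside it.

For a given number $n$ of vertices, Theorem~\ref{thm:main} provides graphs of connectivity at least $(\frac14-o(1))\log n/\log\log n$. Our last result shows that this is best possible up to an absolute constant factor.

\begin{theorem}\label{thm:sharp}
For every natural number $\ell$ there exists $n_0$ such that the following holds. Let $G$ be a graph on $n\geq n_0$ vertices with minimum degree at least $20\log n/\log\log n$, and let $X$ be a non-empty set of at most $\ell$ vertices. Then $G$ has a partition $(S,T)$ such that $X\subseteq S$, both $G[S]$ and $G[T]$ have minimum degree at least $\ell$, and each vertex of $S$ has at least $\ell$ neighbours in $T$.
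\end{theorem}

Thus, for each fixed $\ell\geq 3$, the threshold for the minimum degree version of Conjecture~\ref{conj} is $\Theta(\log n/\log\log n)$. We do not determine the corresponding threshold for $\ell$-connected parts. Our examples also say nothing about the case $\ell=2$ of Conjecture~\ref{conj}, and they do not refute Lov\'asz's conjecture.

The condition on consecutive vertices of degree 2 in Theorem~\ref{thm:onesided} and the use of stars in the proof of Theorem~\ref{thm:sharp} were suggested by the work of Lyngsie and Merker~\cite{LM} on spanning trees without consecutive vertices of degree 2. They grow a tree one large star at a time, using a star-cover found by Alon and Wormald~\cite{AW}, and they limit the number of leaves taken from each star by orienting an auxiliary graph. They also attach small configurations to the leaves of a tree without vertices of degree 2 in order to rule out certain non-separating paths and cycles. Growth by stars appears here in two opposite ways. In our counterexamples, the graph near $x$ consists of nothing but large stars. A subgraph with few vertices of degree 2 is therefore forced to grow star by star, until it has so many leaves that it covers a neighbourhood. In the proof of Theorem~\ref{thm:sharp} we supply the stars ourselves by means of an orientation, and we take only a few leaves from each of them.

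Section 2 contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:onesided}. Theorem~\ref{thm:sharp} is proved in Section~3, apart from a colouring lemma which is proved in Section 4.

\section{Graphs in which one vertex cannot be prescribed}

In this section we construct the two families of counterexamples. Their connectivity follows from two standard facts.
\begin{description}
\item[(*)] A complete bipartite graph with at least $k$ vertices in each class is $k$-connected. A graph obtained from a $k$-connected graph by adding a vertex with at least $k$ neighbours is again $k$-connected.
\end{description}

In a rooted tree, the \emph{depth} of a vertex is its distance from the root. A \emph{leaf} is a vertex without children, and all other vertices are \emph{inner} vertices. The \emph{complete $k$-ary tree of depth $h$} is the rooted tree in which every inner vertex has exactly $k$ children and every leaf has depth $h$. For $h=0$ it is a single leaf.

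It is a familiar device to add a new vertex for each member of a family of vertex sets, and to join it to that set. Graphs of this kind show that in the theorem of K\"uhn and Osthus one cannot also demand that each vertex of $T$ has a neighbour in $S$, see~\cite{KO}. We apply this device to the leaf sets of subtrees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lceil\log_2 k\rceil$, so that $k\leq 2^h\leq 2k-1$. Let $B$ be the complete $k$-ary tree of depth $h$, with root $x$ and set of leaves $L$. Call a subtree $F$ of $B$ \emph{binary} if it contains $x$ and each inner vertex of $B$ which lies in $F$ has exactly two children in $F$. A binary subtree contains $2^h$ vertices of $L$ and $2^h-1$ inner vertices of $B$. Hence the number of binary subtrees is
$$\binom{k}{2}^{2^h-1}\leq k^{4k-4}.$$

For each binary subtree $F$, add a new vertex $v_F$ and join it to all vertices of $V(F)\cap L$. So far we have at most $k^{h+1}+k^{4k-4}\leq k^{4k}-k$ vertices. Let $G$ be obtained by adding a set $Z$ of new vertices, each joined to all of $L$, where $|Z|\geq k$ is chosen so that $G$ has exactly $n$ vertices.

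If we assign depth $h+1$ to all new vertices, then every edge of $G$ joins two consecutive depths. Thus $G$ is bipartite. By (*), the graph $G[L\cup Z]$ is $k$-connected. Now add the inner vertices of $B$ in order of decreasing depth, and then the vertices $v_F$. Each of them has at least $k$ neighbours when it is added, so $G$ is $k$-connected by (*).

Suppose that $x\in S$ and that $G[S]$ has minimum degree at least 3. The only neighbours in $G$ of an inner vertex of $B$ are its children and possibly its parent. Therefore each inner vertex of $B$ which lies in $S$ has at least two children in $S$. Starting from $x$ and repeatedly choosing two such children, we obtain a binary subtree $F$ with $V(F)\subseteq S$. Now $N(v_F)\subseteq S$, as required.
\end{proof}

In this construction the vertex $v_F$ need not belong to $S$. For Theorem~\ref{thm:onesided} we have to force the subgraph to contain a vertex together with its neighbours. The strategy is to join each leaf of a tree to $k$ vertices of a large set $\Omega$. A subgraph $H$ divides $\Omega$ into the vertices it contains and those it misses, and we arrange that $H$ must reach a leaf whose $k$ neighbours in $\Omega$ all lie on the same side. Since this leaf has degree at least 2 in $H$, they then all lie in $H$. The difficulty is that one tree has to work for all divisions of $\Omega$ at once.

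\begin{definition}
A subtree $F$ of a rooted tree $B$ is \emph{$t$-branching} if it contains the root, each inner vertex of $B$ which lies in $F$ has a child in $F$, and $F$ contains no descending path on $t$ vertices each of which has exactly one child in $F$. A set $A$ \emph{splits} a set $Y$ if both $Y\cap A$ and $Y\setminus A$ are non-empty.
\end{definition}

The induction in the next proof is borrowed from the interpolation theorem of Baker and Pixley~\cite{BP} for near-unanimity operations.

\begin{lemma}\label{lem:labels}
Let $k\geq 2$ and $t\geq 1$, let $m=k^t$, and let $\Omega$ be a set of size $k2^{m-1}$. For every family $\mathcal{A}$ of subsets of $\Omega$ there exist a complete $k$-ary tree $B$ of depth $t\cdot\max\{0,|\mathcal{A}|-m+1\}$ and, for each leaf $v$ of $B$, a set $Y_v\subseteq\Omega$ of size $k$ such that the following holds. For every $A\in\mathcal{A}$, every $t$-branching subtree of $B$ contains a leaf $v$ of $B$ for which $A$ does not split $Y_v$.
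\end{lemma}

\begin{proof}
We use induction on $|\mathcal{A}|$. Suppose first that $|\mathcal{A}|\leq m-1$. Call two elements of $\Omega$ equivalent if they belong to the same members of $\mathcal{A}$. There are at most $2^{m-1}$ equivalence classes, so one of them contains a set $Y$ of size $k$. No member of $\mathcal{A}$ splits $Y$. Hence we can let $B$ be a single vertex $v$ with $Y_v=Y$.

Now suppose that $|\mathcal{A}|\geq m$, and choose distinct sets $A_1,\ldots,A_m\in\mathcal{A}$. For each $i$, let $B_i$ be the tree given by the induction hypothesis for $\mathcal{A}\setminus\{A_i\}$. We take these trees to be disjoint. They all have depth $t(|\mathcal{A}|-m)$. Take a new complete $k$-ary tree of depth $t$ with leaves $z_1,\ldots,z_m$, and form $B$ by identifying $z_i$ with the root of $B_i$ for each $i$. Then $B$ is a complete $k$-ary tree of the required depth. Each leaf $v$ of $B$ keeps the set $Y_v$ it had in its tree $B_i$.

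Let $A\in\mathcal{A}$ and let $F$ be a $t$-branching subtree of $B$. There is a descending path $u_0u_1\cdots u_t$ in $F$ starting at the root, and one of $u_0,\ldots,u_{t-1}$ has two children in $F$. From each of these children we can descend in $F$ to depth $t$. Thus $F$ contains two distinct vertices $z_i$ and $z_j$. Since $A_i\neq A_j$, we may assume that $A\neq A_i$. The tree $F\cap B_i$ is a $t$-branching subtree of $B_i$, and $A\in\mathcal{A}\setminus\{A_i\}$. By the choice of $B_i$, it contains a leaf $v$ of $B$ for which $A$ does not split $Y_v$.
\end{proof}

Theorem~\ref{thm:onesided} now follows by taking for $\mathcal{A}$ the family of all subsets of $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $m$ and $\Omega$ be as in Lemma~\ref{lem:labels}, and apply that lemma to the family of all subsets of $\Omega$. This family has at least $m$ members, so the resulting tree $B$ has positive depth. Let $x$ be its root. Let $G$ be obtained from the disjoint union of $B$, $\Omega$, and a set $Z$ of $k$ further vertices by joining each leaf $v$ of $B$ to all of $Y_v$, and each vertex of $Z$ to all of $\Omega$.

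All leaves of $B$ have the same depth, so $G$ is bipartite. Starting with $G[\Omega\cup Z]$ and adding the vertices of $B$ in order of decreasing depth, we see from (*) that $G$ is $k$-connected.

Let $H$ be a subgraph as in the theorem, and let $F$ be the component of $H\cap B$ containing $x$. Consider an inner vertex $u$ of $B$ which lies in $F$ and has $c$ children in $F$. All edges of $G$ at $u$ belong to $B$, so $2\leq d_H(u)\leq c+1$. Hence $c\geq 1$, and if $c=1$ then $d_H(u)=2$. Since $H$ has no $t$ consecutive vertices of degree 2, the tree $F$ is $t$-branching.

Let $A=V(H)\cap\Omega$. By Lemma~\ref{lem:labels}, $F$ contains a leaf $v$ of $B$ for which $A$ does not split $Y_v$. The neighbours of $v$ in $G$ are its parent and the vertices of $Y_v$. The parent lies in $F$. Since $d_H(v)\geq 2$, the set $Y_v$ meets $A$, and therefore $Y_v\subseteq A$. Thus $v$ and all its neighbours lie in $H$.
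\end{proof}

\section{Partitions of graphs of almost logarithmic minimum degree}

In this section we prove Theorem~\ref{thm:sharp}. We divide the graph into a regular part and a sparse part. Answering a question of Erd\H{o}s and Sauer, Janzer and Sudakov~\cite{JS} showed that for fixed $r$, graphs without $r$-regular subgraphs have average degree $O(\log\log n)$. We need the dependence on $r$, which was determined by Chakraborti, Janzer, Methuku, and Montgomery.

\begin{theorem}[Chakraborti, Janzer, Methuku, Montgomery~\cite{CJMM}]\label{thm:regular}
There exists a constant $C$ such that for all natural numbers $r,n\geq 3$, every graph on $n$ vertices with average degree at least $Cr^2\log\log n$ contains an $r$-regular subgraph.
\end{theorem}

A graph is \emph{$D$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $D$. In such a graph, the vertices of large degree are the centres of large stars, no two of which share a leaf. As in~\cite{AW}, the stars are found by Hall's theorem.

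\begin{lemma}\label{lem:stars}
Let $D$ and $q$ be natural numbers, let $G'$ be a $D$-degenerate graph, and let $U$ be the set of vertices of degree at least $(q+1)D$ in $G'$. Then there exist an ordering of $V(G')$ and pairwise disjoint sets $L(u)$, $u\in U$, such that $L(u)$ consists of $q$ neighbours of $u$ which precede $u$.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree at most $D$, and order the vertices by their time of deletion. Orient each edge from its later end to its earlier end. Every vertex has in-degree at most $D$, so every vertex of $U$ has out-degree at least $qD$. For $U'\subseteq U$, at least $qD|U'|$ edges have their tail in $U'$, and these edges have at least $q|U'|$ distinct heads. By Hall's theorem, applied with $q$ copies of each vertex of $U$, we can assign $q$ out-neighbours to each vertex of $U$ so that no vertex is assigned twice.
\end{proof}

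In the regular part we use a colouring whose classes have large minimum degree but are spread out almost like random sets. We postpone the proof of the following lemma to Section 4.

\begin{lemma}\label{lem:colour}
Let $\ell$, $M$, and $r\geq 3$ be natural numbers with
$$r\geq 2\ell M\qquad\text{and}\qquad e^{-r/(8M)}\leq \frac{1}{e(r^2+1)}.$$
For every $r$-regular graph $R$ there exists a random map $\varphi\colon V(R)\to\{1,\ldots,M\}$ with the following properties.
\begin{description}
\item[(D)] In every outcome, each vertex has at least $\ell$ neighbours of its own colour.
\item[(S)] For all $Y\subseteq V(R)$ and $I\subseteq\{1,\ldots,M\}$, the probability that $\varphi(Y)\subseteq I$ is at most $(2|I|/M)^{|Y|}$.
\end{description}
\end{lemma}

The set $S$ will consist of a few colour classes of the regular part, together with trees which lead from $X$ to these classes. The colouring is first extended to the sparse part, so that the colour of a vertex names a class on which such a tree can end. The trees are then formed by taking $\ell$ random leaves of the right colour from each star.

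\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Throughout the proof $\ell$ is fixed, $n$ is sufficiently large, and asymptotic notation refers to $n\to\infty$. With $C$ as in Theorem~\ref{thm:regular}, set
$$k=\left\lceil\frac{20\log n}{\log\log n}\right\rceil,\qquad r=\lceil k^{1/3}\rceil,\qquad M=\lceil k^{1/6}\rceil,\qquad m=\lceil k/3\rceil,$$
$$D=\lceil Cr^2\log\log n\rceil,\qquad q=\left\lfloor\frac{k}{2D}\right\rfloor-1.$$
Since $\log k=(1+o(1))\log\log n$, we have
\begin{equation}\label{eq:sizes}
n=k^{k/20+o(k)},\qquad D=k^{2/3+o(1)},\qquad q=k^{1/3+o(1)}.
\end{equation}
In particular $M\geq\ell$, $q\geq \ell M$, and $k/2\geq\ell M$, and the hypotheses of Lemma~\ref{lem:colour} hold. For each vertex $v$ of $G$, fix a set $N_v$ of exactly $k$ neighbours of $v$.

Let $R$ be an $r$-regular subgraph of $G$ with as many vertices as possible. Such a subgraph exists by Theorem~\ref{thm:regular}. Let $W=V(R)$ and $G'=G-W$. The graph $G'$ has no $r$-regular subgraph, since we could add it to $R$. Applying Theorem~\ref{thm:regular} to the subgraphs of $G'$ shows that $G'$ is $D$-degenerate. Let $U$, the ordering of $V(G')$, and the sets $L(u)$ be given by Lemma~\ref{lem:stars}. Since $(q+1)D\leq k/2$, each vertex of $V(G')\setminus U$ has more than $k/2$ neighbours in $W$.

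\medskip
\emph{\textbf{Claim 1:} There is a colouring $\varphi\colon W\to\{1,\ldots,M\}$ satisfying \textup{(D)} such that for every $v\in V(G)$ and every set $I$ of $\ell$ colours, fewer than $m$ vertices of $N_v\cap W$ have their colour in $I$.}

\begin{proof}[Proof of Claim 1]
Let $\varphi$ be the random colouring of $R$ from Lemma~\ref{lem:colour}. There are $n$ choices for $v$, at most $M^\ell$ choices for $I$, and at most $2^k$ choices for a set $Y\subseteq N_v\cap W$ of size $m$. By (S) and~\eqref{eq:sizes}, the probability that $\varphi(Y)\subseteq I$ for one of these choices is at most
$$nM^\ell 2^k\left(\frac{2\ell}{M}\right)^m=k^{k/20-k/18+o(k)}<1.$$
Hence some outcome is as desired.
\end{proof}

Fix such a colouring $\varphi$. We extend it to $V(G')$, treating the vertices in the order given by Lemma~\ref{lem:stars}. A vertex $u\in V(G')\setminus U$ has at least $\ell M$ neighbours in $W$. Some colour appears on at least $\ell$ of them, and we give $u$ such a colour. If $u\in U$, then all vertices of $L(u)$ are already coloured, and we give $u$ a colour which is most frequent on $L(u)$. In this case let $L'(u)$ be the set of vertices in $L(u)$ of colour $\varphi(u)$. Notice that $|L'(u)|\geq q/M\geq\ell$.

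\medskip
\emph{\textbf{Claim 2:} There are sets $K(u)\subseteq L'(u)$ of size $\ell$, for $u\in U$, whose union $K$ satisfies $|N_v\cap K|<m$ for every $v\in V(G)$.}

\begin{proof}[Proof of Claim 2]
Choose the sets $K(u)$ independently and uniformly at random. The probability that $K(u)$ contains $j$ given vertices of $L'(u)$ is at most $(\ell/|L'(u)|)^j\leq(\ell M/q)^j$. Since the sets $L'(u)$ are pairwise disjoint, any given set $Y\subseteq V(G)$ is contained in $K$ with probability at most $(\ell M/q)^{|Y|}$. By~\eqref{eq:sizes}, the probability that $|N_v\cap K|\geq m$ for some $v$ is therefore at most
$$n2^k\left(\frac{\ell M}{q}\right)^m=k^{k/20-k/18+o(k)}<1.$$
Hence a suitable choice exists.
\end{proof}

Let $I$ be a set of $\ell$ colours containing $\varphi(X)$, and define
$$S=\{u\in W\cup K\cup X:\varphi(u)\in I\},\qquad T=V(G)\setminus S.$$
Clearly $X\subseteq S$. Every vertex $u$ of $G$ has at least $\ell$ neighbours of colour $\varphi(u)$ in $W\cup K$. For $u\in W$ this is (D), for $u\in V(G')\setminus U$ it follows from the choice of $\varphi(u)$, and for $u\in U$ the set $K(u)$ consists of such neighbours. If $u\in S$, then all these neighbours lie in $S$. Thus $G[S]$ has minimum degree at least $\ell$.

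By Claims 1 and 2, every vertex $v$ of $G$ satisfies
$$|N_v\cap S|\leq 2(m-1)+\ell\leq \frac{2k}{3}+\ell.$$
So $v$ has at least $k/3-\ell\geq\ell$ neighbours in $T$. In particular, $T$ is non-empty, $G[T]$ has minimum degree at least $\ell$, and each vertex of $S$ has at least $\ell$ neighbours in $T$.
\end{proof}

\section{Proof of Lemma~\ref{lem:colour}}

We colour the vertices independently and condition on property (D). The Lov\'asz Local Lemma shows that (D) has positive probability. Haeupler, Saha, and Srinivasan~\cite{HSS} pointed out that the same hypotheses also limit how much the conditioning can raise the probability of any other event. We use the symmetric case of these two statements, in which each event is given the weight $1/(d+1)$.

\begin{lemma}[Local Lemma, see~\cite{HSS}]\label{lem:LLL}
Consider finitely many independent random variables and events $B_1,\ldots,B_N$, each determined by a specified set of the variables. Suppose that each $B_i$ shares variables with at most $d\geq 1$ of the other events and has probability at most $1/(e(d+1))$. Then the event $\mathcal{E}$ that no $B_i$ occurs has positive probability. Moreover, if $A$ is an event determined by a set of variables which meets the specified sets of at most $b$ of the events $B_i$, then
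$$\Pr(A\mid\mathcal{E})\leq\left(1+\frac1d\right)^b\Pr(A).$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
Give each vertex of $R$ a colour from $\{1,\ldots,M\}$, independently and uniformly at random. For $w\in V(R)$, let $B_w$ be the event that fewer than $\ell$ neighbours of $w$ have the same colour as $w$. The number of such neighbours is binomially distributed with mean $r/M\geq 2\ell$. By Chernoff's inequality,
$$\Pr(B_w)\leq e^{-r/(8M)}\leq\frac{1}{e(r^2+1)}.$$
The event $B_w$ is determined by the colours of $w$ and its neighbours. It shares variables with $B_{w'}$ only if $w'$ has distance at most 2 from $w$, and there are at most $r^2$ such vertices $w'\neq w$. Thus Lemma~\ref{lem:LLL} applies with $d=r^2$. Let $\varphi$ be the random colouring conditioned on the event $\mathcal{E}$ that no $B_w$ occurs. Then (D) holds.

Now let $Y\subseteq V(R)$ and $I\subseteq\{1,\ldots,M\}$, and let $A$ be the event that all vertices of $Y$ have their colour in $I$. Before conditioning, $A$ has probability $(|I|/M)^{|Y|}$. The colour of each vertex is involved in exactly $r+1$ of the events $B_w$, so we can take $b=(r+1)|Y|$. Since $r\geq 3$, we have $(1+1/r^2)^{r+1}\leq e^{4/9}<2$. Therefore
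$$\Pr(A\mid\mathcal{E})\leq\left(1+\frac{1}{r^2}\right)^{(r+1)|Y|}\left(\frac{|I|}{M}\right)^{|Y|}\leq\left(\frac{2|I|}{M}\right)^{|Y|},$$
which proves (S).
\end{proof}

\end{document}
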